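\documentclass[preprint,aps,prd,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{Holography and the chiral Lagrangian at order $p^8$:\\
the complete set of model-independent relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For holographic Yang-Mills--Chern-Simons models on an arbitrary background, we
obtain the $\cO(p^8)$ chiral Lagrangian in both intrinsic parity sectors, and
determine all model-independent relations among the low-energy constants through
this order. Exactly $6$ even and $1$ odd constants are free at $\cO(p^6)$, and
exactly $17$ even and $7$ odd ones at $\cO(p^8)$. We also extend the
Son-Yamamoto relation to correlators of any number of currents with coplanar
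momenta.
\end{abstract}

\maketitle

\section{Holographic setup}

A five-dimensional $U(N_f)$ gauge field on an interval describes the Goldstone
bosons of large-$N_c$ QCD together with a tower of spin-one
mesons~\cite{SonSt,SS,HS}. The action is the sum of
\begin{align}
S_{\rm YM}&=\int \dd^4x\,\dd z\;{\rm tr}\Big[f^2(z)\cF_{z\mu}^2
 -\frac{1}{2g^2(z)}\cF_{\mu\nu}^2\Big],\nonumber\\
S_{\rm CS}&=-\frac{N_c}{24\pi^2}\int{\rm tr}\Big[\cA\cF^2+\frac i2\cA^3\cF
 -\frac1{10}\cA^5\Big],
\end{align}
where $f^2$ and $g^2$ are positive and even. The sources $\ell_\mu$, $r_\mu$ are
the boundary values of $\cA_\mu$, and the chiral field $U$ is the Wilson line
across the interval. We work at tree level, without scalar sources. An equality
among low-energy constants (LECs) is called model independent if it holds for all
$f$ and $g$.

The $\cO(p^4)$ Lagrangian of chiral perturbation theory ($\chi$PT) was obtained
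from this action in refs.~\cite{SS,HS}. Colangelo, Sanz-Cillero and
Zuo~\cite{CSZ,Zuo} derived the $\cO(p^6)$ terms. They expressed the odd LECs
through $L_1$, $L_9$ and one further integral $Z$. They also found several
relations in the even sector, but left their full list open. Later work treated
four- and six-pion amplitudes to all orders in momenta in the hard-wall
Yang-Mills model~\cite{DF}, and interactions of up to four fields in the
Sakai-Sugimoto model~\cite{HJL,LS}. Operator bases at $\cO(p^8)$ are now
known~\cite{p8even,p8odd}. Here we derive the $\cO(p^8)$ Lagrangian for the whole
class, with any number of pions and sources, and find all the relations through
that order.

As the fifth coordinate we use the zero mode $y=\psi_0(z)\in[-1,1]$, which obeys
$f^2\partial_z\psi_0=f_\pi^2/2$, and we put $\rho(y)\,\dd y=\dd z/g^2(z)$. A model
is then a pair consisting of $f_\pi$ and an even positive density $\rho$, and
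every such pair occurs. We take $\rho$ integrable, with a cutoff near $y=\pm1$ if
necessary. Let $\langle\cdots\rangle$ be the flavor trace, let a dot denote
$\partial_y$, and define
\begin{equation}
(a,b)=\int\dd^4x\,\langle a_\mu b^\mu\rangle,\qquad
(a\times F)^\mu=\epsilon^{\mu\nu\alpha\beta}\{a_\nu,F_{\alpha\beta}\},\qquad
k=\frac{N_c}{16\pi^2}.
\end{equation}
In the gauge $\cA_y=0$, and for variations vanishing at $y=\pm1$,
\begin{equation}
S_{\rm YM}=\int\dd y\Big[\frac{f_\pi^2}{2}(\dot\cA,\dot\cA)
-\frac\rho2\int\dd^4x\,\langle\cF_{\mu\nu}\cF^{\mu\nu}\rangle\Big],\qquad
\delta S_{\rm CS}=k\int\dd y\,(\delta\cA,\dot\cA\times\cF).
\label{eq:action}
\end{equation}
The orientation is the one that reproduces the odd resonance vertices of
ref.~\cite{CSZ}. The boundary values are $\cA_\mu(\pm1)=i\Gamma_\mu\pm w_\mu$,
where $\Gamma_\mu$ and $u_\mu=2w_\mu$ are the usual $\chi$PT building blocks.

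\section{$\chi$PT Lagrangian up to $\cO(p^8)$}

Write $\cA=i\Gamma+yw+B$. The field $B$ vanishes at $y=\pm1$ and contains all the
resonances. At $B=0$ the covariant derivative is
$D_\mu=\nabla_\mu-iy[w_\mu,\cdot\,]$, and the field strength is
$F=F_0+yF_1+y^2F_2$, with
\begin{equation}
F_0^{\mu\nu}=\tfrac12f_+^{\mu\nu}+\tfrac i4[u^\mu,u^\nu],\qquad
F_1^{\mu\nu}=-\tfrac12f_-^{\mu\nu},\qquad
F_2^{\mu\nu}=-\tfrac i4[u^\mu,u^\nu].
\end{equation}
We define $y$-independent chiral tensors $J_a$, $K_a$ and operators $D^{(b)}$,
$H_b$ by
\begin{gather}
J^\nu=D_\mu F^{\mu\nu}=\sum_{a=0}^3y^aJ_a^\nu,\qquad
K=w\times F=\sum_{a=0}^2y^aK_a,\nonumber\\
(DB)_{\mu\nu}=D_\mu B_\nu-D_\nu B_\mu=\sum_{b=0}^1y^b(D^{(b)}B)_{\mu\nu},
\nonumber\\
(HB)^\nu=D_\mu(DB)^{\mu\nu}-i[B_\mu,F^{\mu\nu}]=\sum_{b=0}^2y^b(H_bB)^\nu .
\end{gather}
Expanding eq.~(\ref{eq:action}) gives
\begin{align}
S&=\cS_2+\cS_4+\int\dd y\Big[\frac{f_\pi^2}{2}(\dot B,\dot B)+(B,2\rho J+kK)
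+R(B)+\cO(B^3)\Big],\nonumber\\
R(B)&=\rho\,(B,HB)+\frac k2\,(B,\dot B\times F+w\times DB),
\end{align}
where $\cS_n$ denotes the $\cO(p^n)$ chiral action. Apart from the
Wess-Zumino-Witten term, $\cS_4$ is linear in the moments
$m_j=\int\rho\,y^j\dd y$, which vanish for odd $j$. The constants of
refs.~\cite{CSZ,Zuo} are
\begin{equation}
4L_9=m_0-m_2,\qquad 32L_1=m_0-2m_2+m_4,\qquad 4Z=m_2-2m_4+m_6,
\end{equation}
and the $\cO(p^4)$ contact term has coefficient $-(m_0+m_2)/8$.

The Dirichlet Green function of $-\partial_y^2$ is
$G(y,t)=\frac12(1-yt-|y-t|)$. With it we form the profiles
\begin{equation}
\phi_a(y)=\int\dd t\,G(y,t)\rho(t)\,t^a,\qquad \chi_a(y)=\int\dd t\,G(y,t)\,t^a .
\end{equation}
The $\chi_a$ are polynomials of degree $a+2$, the first being
$\chi_0=(1-y^2)/2$, $\chi_1=y(1-y^2)/6$ and $\chi_2=(1-y^4)/12$. Let
$(\theta_i,X_i)$ run over the seven pairs $(\phi_a,2J_a)$ and $(\chi_a,kK_a)$.
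The equation of motion is solved by
\begin{equation}
B=B_3+\cO(p^5),\qquad B_3=-\frac1{f_\pi^2}\sum_i\theta_i(y)X_i=\cO(p^3).
\end{equation}
The kinetic and linear terms are stationary at $B_3$, so the $\cO(p^5)$
correction first enters the action at $\cO(p^{10})$. The same is true of the
terms cubic in $B$. Hence $\cS_6=\frac12\int\dd y\,(B_3,2\rho J+kK)$ and
$\cS_8=\int\dd y\,R(B_3)$. Explicitly,
\begin{align}
\cS_6=-\frac1{f_\pi^2}\sum_{a,b}\Big\{&2M_{ab}(J_a,J_b)
+2k\Big[\int\!\rho\,y^a\chi_b\Big](J_a,K_b)
+\frac{k^2}2\Big[\int\!y^a\chi_b\Big](K_a,K_b)\Big\},\label{eq:S6}\\
\cS_8=\frac1{f_\pi^4}\sum_{i,j}\Big\{&
\sum_{b=0}^2\Big[\int\!\rho\,y^b\theta_i\theta_j\Big](X_i,H_bX_j)
+\frac k2\sum_{b=0}^2\Big[\int\!y^b\theta_i\dot\theta_j\Big](X_i,X_j\times F_b)
\nonumber\\
&+\frac k2\sum_{b=0}^1\Big[\int\!y^b\theta_i\theta_j\Big]
(X_i,w\times D^{(b)}X_j)\Big\}.\label{eq:S8}
\end{align}
Even and odd powers of $k$ give the even and odd intrinsic parity sectors. The
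pure Yang-Mills couplings at the two orders are
\begin{equation}
M_{ab}=M_{ba}=\int\rho\,y^a\phi_b\,\dd y,\qquad
T_{abc}=T_{cba}=\int\rho\,y^b\phi_a\phi_c\,\dd y .
\end{equation}
They vanish unless the sum of their indices is even.

Equation~(\ref{eq:S6}) is the result of ref.~\cite{CSZ} with the resonance sums
carried out. For instance, the sum $\sum_n(c_{v^n}-d_{v^n})^2/m_{v^n}^2$ becomes
$\int(1-y^2)(\chi_0-\chi_2)/2f_\pi^2=68/(315f_\pi^2)$, the value found there.
Equation~(\ref{eq:S8}) is the full $\cO(p^8)$ action.

\section{Model-independent relations among LECs}

Fix $N_f\ge2$ and any operator basis that is minimal modulo total derivatives and
the equation of motion $\nabla^\mu u_\mu=0$. Contact terms are included. Our main
result is that the vector $\mathbf C$ of all LECs in any row of
Table~\ref{tab} has the form
\begin{equation}
\mathbf C=f_\pi^{\,4-n}\sum_{i=1}^{d}x_i\,\mathbf c_i+\mathbf C_{\rm low},
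\label{eq:main}
\end{equation}
where $p^n$ is the order, the $x_i$ are the parameters of that row, and:
\begin{itemize}
\item[(i)] the $\mathbf c_i$ are constant vectors, and $\mathbf C_{\rm low}$ is a
model-independent polynomial in $f_\pi^{-2}$ and the parameters of lower order;
\item[(ii)] as the model varies, $f_\pi$ and the $34$ parameters of the table
fill a set with nonempty interior in $\mathbb R^{35}$;
\item[(iii)] the $\mathbf c_i$ are linearly independent.
\end{itemize}
By (i), every vector $\mathbf n$ orthogonal to the $\mathbf c_i$ gives a relation
$\mathbf n\cdot\mathbf C=\mathbf n\cdot\mathbf C_{\rm low}$. By (iii), the
parameters can be solved for order by order, so the right-hand side is a
polynomial in lower-order LECs and $f_\pi^{\pm2}$. By (ii), every polynomial
relation follows from these. A sector with $N$ operators therefore obeys exactly
$N-d$ independent relations. The second row of the table settles the question
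left open in ref.~\cite{Zuo}. We prove (i) here, and (ii) and (iii) in the next
section.

\begin{table}[ht]
\begin{tabular}{llcl}
\hline\hline
Order\quad\ & Sector\quad\ & \quad$d$\quad\ & New parameters\\
\hline
$p^4$ & even & 3 & $m_0,\ m_2,\ m_4$\\
$p^6$ & even & 6 & $M_{00},\ M_{02},\ M_{22},\ M_{11},\ M_{13},\ M_{33}$\\
$p^6$ & odd & 1 & $m_6$\\
$p^8$ & even & 17 & $m_8,\ m_{10}$, and the $T_{abc}$ ($c\le a\le3$, $b\le2$,
$a+b+c$ even) except $T_{301}$\\
$p^8$ & odd & 7 & $M_{04},\ M_{06},\ M_{24},\ M_{26},\ M_{44},\ M_{15},\ M_{35}$\\
\hline\hline
\end{tabular}
\caption{The free parameters of the chiral Lagrangian, besides $f_\pi$.}
\label{tab}
\end{table}

Bringing the action to a minimal basis takes linear operator identities and
redefinitions of $U$. A redefinition made at one order changes the higher orders
by polynomials in $f_\pi^{-2}$ and lower-order couplings. It is thus enough to
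prove (i) for the couplings in $\cS_4$, $\cS_6$ and $\cS_8$. For the first two it
is evident. We go through $\cS_8$ by powers of $k$.

The $k^3$ couplings are pure numbers. The $k^2$ couplings are either
$\int\rho\,y^b\chi_a\chi_c$ or, after a partial integration where needed,
combinations of $\int y^j\phi_a=\int\rho\,y^a\chi_j$ with $j\le5$. All of them
are linear in $m_0,\dots,m_{10}$.

For the terms linear in $k$, introduce
\begin{equation}
I_{ij}=-I_{ji}=\iint\dd s\,\dd t\,\rho(s)\rho(t)\,{\rm sgn}(s-t)\,s^it^j,
\end{equation}
which vanishes unless $i+j$ is odd. The form of $G$ gives
\begin{equation}
2M_{ab}=m_am_b-m_{a+1}m_{b+1}+I_{a,b+1}-I_{a+1,b}.
\label{eq:MI}
\end{equation}
This system is triangular at fixed $a+b$. Up to lower-order terms, the six
$\cO(p^6)$ parameters $M_{ab}$ are therefore equivalent to the six $I_{ij}$ with
$i<j\le4$, and the seven in the last row of the table to
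\begin{equation}
I_{05},\ I_{25},\ I_{45},\ I_{16},\ I_{36},\ I_{07},\ I_{27}.
\label{eq:seven}
\end{equation}
Together these are all the nonzero $I_{ij}$ with $i<j\le7$ and $i+j\le10$.

The couplings $\int\rho\,y^b\phi_a\chi_c$ are combinations of $M_{aj}$ with
$a\le3$ and $j\le6$, which are all in the table. There remain
$\int y^b\phi_a\phi_c$ with $b\le1$ and $\int y^b\phi_a\dot\phi_c$ with $b\le2$.
Since ${\rm sgn}(y-s)\,{\rm sgn}(y-t)$ is $-1$ between $s$ and $t$ and $+1$
elsewhere,
\begin{align}
\int y^bG(y,s)G(y,t)\,\dd y&=-\tfrac12{\rm sgn}(s-t)\int_t^sy^b(y-s)(y-t)\,\dd y
+\cdots,\nonumber\\
\int y^bG(y,s)\partial_yG(y,t)\,\dd y&=-\tfrac12{\rm sgn}(s-t)\int_t^sy^b(y-s)\,\dd y
+\cdots.
\end{align}
The integrals on the right have total degree at most $4$, and the dots are
polynomials of degree at most $4$ in each of $s$ and $t$. Integration against
$\rho(s)\rho(t)s^at^c$ thus gives only the thirteen $I_{ij}$ above and products
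$m_im_j$ with $i,j\le6$.

At order $k^0$ there are sixteen couplings $T_{abc}$. They obey the relation
\begin{multline}
T_{301}-T_{202}-T_{310}+T_{211}+T_{220}-T_{121}\\
=2L_9\,(M_{22}-M_{13})+2(L_9-8L_1)(M_{11}-M_{02}).
\label{eq:Trel}
\end{multline}
To derive it, put $\Omega=(s-t)^2(s-y)(t-y)$. Twice the left-hand side is the
integral of $G(s,y)G(y,t)$ against $\Omega\,\rho(s)\rho(y)\rho(t)$. Write
$G=P-\Delta$, with $P(s,y)=(1-sy)/2$ and $\Delta(s,y)=|s-y|/2$, so that
\begin{equation}
GG=\Delta\Delta+PG+GP-PP .
\end{equation}
The function $4\Omega\Delta\Delta$ is the squared Vandermonde determinant of
$s,y,t$, times a sign whose average over permutations is $1/3$. The squared
Vandermonde determinant integrates to $6\det(m_{i+j})_{i,j=0}^2$. The first term
therefore contributes $\frac12m_2(m_0m_4-m_2^2)$. Next, up to terms antisymmetric
in $y$ and $t$,
\begin{equation}
2\int\dd s\,\rho(s)P(s,y)\,\Omega=(m_0-m_2)(y^2t^2-yt^3)+(m_2-m_4)(yt-t^2).
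\end{equation}
Integrating this with $\rho(y)\rho(t)P(y,t)/2$ shows that the integral of $PP$ is
also $\frac12m_2(m_0m_4-m_2^2)$, so the first and last terms cancel. Integrating
it with $\rho(y)\rho(t)G(y,t)$ gives the two middle terms, whose sum is twice the
right-hand side of eq.~(\ref{eq:Trel}). The relation eliminates $T_{301}$, and
(i) follows.

As an application, take $U$ and the sources diagonal in flavor, with
$\partial_\mu f_\pm^{\mu\nu}=0$. Then $J=0$ and $K_2=0$. Since
$\int\rho\chi_0^2=8L_1$ and $\int\rho\chi_1^2=Z/9$, the even part of
eq.~(\ref{eq:S8}) reduces to
\begin{equation}
-\frac{k^2}{f_\pi^4}\int\dd^4x\,\Big\langle
4L_1(\partial_\mu K_{0\nu}-\partial_\nu K_{0\mu})^2
+\frac Z{18}(\partial_\mu K_{1\nu}-\partial_\nu K_{1\mu})^2\Big\rangle,
\end{equation}
where $K_{0,1}^\mu=\pm\frac12\epsilon^{\mu\nu\alpha\beta}u_\nu f_{\pm\alpha\beta}$.
Neither operator vanishes on shell. Indeed, two self-dual field strengths obey
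$p_\nu f^{\mu\nu}f'_{\mu\lambda}p^\lambda=\frac14p^2f^{\mu\nu}f'_{\mu\nu}$, so their
amplitude with two pions is proportional to
$(\hat s^2+\hat u^2)f^{\mu\nu}f'_{\mu\nu}$, with $\hat s,\hat u$ the pion-source
invariants.

Thus the $\cO(p^8)$ term of $\gamma\gamma\to\pi^0\pi^0$ is fixed by $L_1$, which
carries the $\cO(p^6)$ relations of ref.~\cite{CSZ} for this process one order
further. The same amplitude with two axial sources measures $Z$. Every odd
$\cO(p^6)$ LEC is therefore determined by the even sector through $\cO(p^8)$.

\section{Completeness of the relations}

\subsection{Independence of the parameters}

For (ii) we use Chen's iterated integrals~\cite{Chen}. A related counting problem
arises for the order conditions of splitting methods in mechanics~\cite{MM}. For
a polynomial kernel $Q$ let
\begin{equation}
[Q]=\int_{0<y_1<\dots<y_n<1}Q(y_1,\dots,y_n)\prod_i\rho(y_i)\,\dd y_i .
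\end{equation}
If $[Q]=0$ for all $\rho$, then $Q=0$. To see this, concentrate $\rho$ near $n$
points of $(0,1)$ and take the term linear in each of their weights. Different
$n$ are separated by rescaling $\rho$. The functionals $[Q]$ therefore form the
shuffle algebra on the letters $1,y,y^2,\dots$. By Radford's
theorem~\cite{Radford}, this is the free polynomial algebra on the Lyndon words.
Consequently, elements homogeneous in $\rho$ are algebraically independent if
they are linearly independent modulo products. We write $\equiv$ for equality
modulo products.

In our integrals, a region with points on both sides of $y=0$ factorizes. So does
any term in which a factor $G$ is replaced by its polynomial part $P$. In degree
one, the even moments $m_j=2[y^j]$ are independent. In degree two,
$I_{ij}\equiv2[y_1^jy_2^i-y_1^iy_2^j]$ for odd $i+j$. Products have symmetric
kernels, so the $I_{ij}$ with $i<j$ are independent as well.

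In degree three, consider $\sum p_{abc}T_{abc}$ and the even polynomial
$p(s,y,t)=\sum p_{abc}s^ay^bt^c$, taken symmetric in $s$ and $t$. Only
$\Delta\Delta$ survives modulo products, and
\begin{equation}
\sum p_{abc}T_{abc}\equiv[\pi_1-\pi_2+\pi_3],\qquad
\pi_i=(y_j-y_i)(y_l-y_i)\,p(y_j,y_i,y_l),
\label{eq:pi}
\end{equation}
where $\{i,j,l\}=\{1,2,3\}$. The kernel of a product has the form
$a(y_1)b(y_2,y_3)+a(y_2)b(y_1,y_3)+a(y_3)b(y_1,y_2)$. With
$Q_{ijl}=Q(y_i,y_j,y_l)$, every such kernel satisfies
\begin{equation}
Q_{123}-Q_{213}-Q_{312}+Q_{321}=0 .
\end{equation}
For the kernel in eq.~(\ref{eq:pi}) the left-hand side is $4(\pi_1-\pi_2)$. If it
vanishes, $\pi_1$ is totally symmetric. Since $\pi_1$ vanishes at $y_1=y_2$, it
is then divisible by $\prod_{i<j}(y_i-y_j)^2$. Its degree in each variable is at
most $4$, so it is a constant multiple of this product, and $p\propto\Omega$.
Hence eq.~(\ref{eq:Trel}) is the only combination of the $T_{abc}$ that reduces
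to products. The $34$ parameters are algebraically independent.

Now restrict $\rho$ to even polynomials of bounded degree. As the bound grows,
the Zariski closures of the images in parameter space form an increasing chain of
irreducible varieties, which must stabilize. Polynomials are dense, so the limit
is the whole space. For a large enough bound the Jacobian therefore has rank $34$
at a generic positive $\rho$. As $f_\pi$ is chosen independently of $\rho$, this
proves (ii).

The argument also gives a statement about $Z$ to all orders. A Yang-Mills vertex
with $j$ propagators has degree at most $4-j$ in $y$, and each propagator is
piecewise linear in $y$. Every pure Yang-Mills coupling thus involves only the
letters $1,\dots,y^4$. Since $Z$ contains the letter $y^6$, it is algebraically
independent of the entire Yang-Mills sector.

\subsection{Independence of the operators}

For (iii) we must show that no combination of the operators multiplying the $x_i$
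is redundant. Take $U=1$, and $x$-independent fields in a $2\times2$ flavor
block,
\begin{equation}
\cA_0=\eta(y)\,{\bf 1}_2,\qquad \cA_i=\tfrac12q_i(y)\,\sigma_i\quad
\text{(no sum)},\qquad \eta(\pm1)=\pm w_0 .
\end{equation}
Total derivatives and $\nabla^\mu u_\mu$ vanish on these configurations, and
hence so does every redundant operator. The bulk equations preserve this form. Up
to an $\cO(p^4)$ boundary term independent of $\rho$, the action per unit volume is
\begin{equation}
\int\dd y\Big[f_\pi^2\dot\eta^2-\frac{f_\pi^2}4\dot q^2-\rho V(q)
\pm2k\dot\eta\,W(q)\Big],\qquad
V=\frac12\sum_{i<j}q_i^2q_j^2,\quad W=q_1q_2q_3 .
\end{equation}
The last sign depends on $\epsilon^{0123}$ and plays no role. At $B=0$ the $q_i$
are three arbitrary linear functions of $y$. We write $V'(y)$, $V''(y)$, $W'(y)$
and $W''(y)$ for the gradients and Hessians along this line. To extract the terms
with equal powers of $k$ and $w_0$, one may set $\dot\eta=w_0$.

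\emph{Moments.} Take $q_i=Y\equiv y+\zeta$ at $B=0$. The term linear in $\rho$ is
$-\frac32\int\rho\,q^4$, where $\ddot q=\lambda q^2$ and $\lambda\propto kw_0$.
The solution is
$q=Y+\lambda(Y^4/12+O_1)+\lambda^2(Y^7/252+O_4)+\cdots$, with $O_j$ a polynomial
of degree at most $j$ in $y$. Therefore
\begin{equation}
q^4=Y^4+\lambda\big(\tfrac13Y^7+O_4\big)
+\lambda^2\big[(\tfrac1{63}+\tfrac1{24})Y^{10}+O_7\big]+\cdots .
\end{equation}
The three terms contain $m_4+6\zeta^2m_2+\zeta^4m_0$, $\zeta m_6$ and
$m_{10}+45\zeta^2m_8$, respectively. This proves (iii) for the first and third
rows. It also shows that the $w_0^2$ parts of the operators multiplying $m_8$ and
$m_{10}$ are independent. The Yang-Mills operators do not depend on $w_0$, so
they can be treated separately.

\emph{Yang-Mills operators.} Up to a common factor, $(J_a,H_bJ_c)$ is the
coefficient of $s^ay^bt^c$ in $\Phi=V'(s)\cdot V''(y)V'(t)$. Let $\cal P$ be the
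space of polynomials of degrees at most $(3,2,3)$ in $(s,y,t)$ that are symmetric
in $s$ and $t$. We must show that the $\Phi$ span $\cal P$.

The group $SL(2)$ acts on the linear functions $q_i$, so the span is a
subrepresentation of ${\cal P}\subset\frac32\otimes1\otimes\frac32$. All spins in
$\cal P$ are integers, so every irreducible component has a vector of weight
zero. It thus suffices to span the weight-zero subspace, which consists of the
polynomials of total degree $4$. A basis of it is $e_{301}$, $e_{202}$,
$e_{310}$, $e_{211}$, $e_{220}$, $e_{121}$, where $e_{abc}$ is $s^ay^bt^c$
symmetrized in $s$ and $t$.

Let $(A|B|C)$ denote $A(s)B(y)C(t)$ symmetrized in the same way. Taking
$q=(\alpha,\beta,0)$ and $q=(\alpha,\beta,\beta)$, and separating powers of
$\alpha$, we find in the span
\begin{gather}
\Phi_1=(\alpha^2\beta|\alpha^2|\alpha^2\beta),\qquad
\Phi_2=(\alpha\beta^2|\alpha\beta|\alpha^2\beta),\nonumber\\
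\Phi_3=3(\alpha^2\beta|\beta^2|\alpha^2\beta)+2(\beta^3|\alpha^2|\alpha^2\beta).
\end{gather}
In $\Phi_1$ put $\alpha=1+y$ and, by polarization, take the two factors $\beta$
to be $(1,1)$, $(y,y)$ or $(y,1)$. The parts of degree $4$ are proportional to
\begin{align}
v_1&=e_{202}+8e_{211}+2e_{220}+4e_{121},\nonumber\\
v_2&=2e_{301}+4e_{202}+8e_{211}+e_{121},\nonumber\\
v_3&=e_{301}+e_{202}+e_{310}+5e_{211}+e_{220}+e_{121}.
\end{align}
For $\alpha=1$ and $\beta=y$, the polynomials $\Phi_2$ and $\Phi_3$ give
$v_4=e_{211}$ and $v_5=2e_{301}+3e_{121}$. For $\alpha=1+\xi y$ and
$\beta=y+\zeta$, the coefficient of $\xi\zeta$ in $\Phi_2$ is
\begin{equation}
v_6=e_{301}+2e_{202}+e_{310}+9e_{211}+e_{220}+2e_{121}.
\end{equation}
Modulo $v_4$ we have $v_6-v_3=e_{202}+e_{121}$ and $v_2-v_5=4e_{202}-2e_{121}$,
which give $e_{202}$ and $e_{121}$. Then $v_5$, $v_1$ and $v_3$ give $e_{301}$,
$e_{220}$ and $e_{310}$. This proves (iii) for the fourth row.

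At $\cO(p^6)$ the same reasoning applies to $V'(s)\cdot V'(t)$, which contains
$(\alpha^2\beta|\alpha^2\beta)$. Weight zero now means degree $3$. With
$\alpha=1+y$, the choice $(1,1)$ gives $s^2t+st^2$, and the choice $(y,1)$ gives
a polynomial containing $s^3+t^3$. This settles the second row.

\emph{Odd operators at $\cO(p^8)$.} The term linear in $kw_0$ is proportional to
$\int W(q)\,\dd y$, evaluated on the solution of
$\ddot q=2\rho V'(q)/f_\pi^2$. We need it at second order in $\rho$, modulo
polynomials in the lower-order parameters. We may then replace $-G(y,s)$ by the
retarded function $\max(y-s,0)$. Their difference is $-\frac12(1-s)(1+y)$, which
cuts the diagram and leaves only products of moments up to $m_6$, or $I_{ij}$
with $i,j\le4$. The result is proportional to
$\iint_{s<t}\rho(s)\rho(t)N(s,t)$, with
\begin{align}
N(s,t)={}&(t-s)\,V'(s)\cdot V''(t)\int_t^1(y-t)W'(y)\,\dd y\nonumber\\
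&+V'(s)\cdot\Big[\int_t^1(y-s)(y-t)W''(y)\,\dd y\Big]V'(t).
\end{align}
A monomial $s^it^j$ integrates to $\frac12(m_im_j-I_{ij})$, and only $i\le4$,
$j\le7$ occur. We discard those with $j\le4$, which are of lower order. This
allows any constant, in particular $0$, as the upper limit of the $y$ integrals.
The shift $q(y)\to q(y+\zeta)$ then shows that the span of the kernels $N$ is
stable under $\partial=\partial_s+\partial_t$.

For $q=(\lambda_1y,\lambda_2y,\lambda_3)$, the coefficients of
$\lambda_1^5\lambda_2\lambda_3$ and $\lambda_1^3\lambda_2^3\lambda_3$ in $N$ are
\begin{align}
N_1&=(t-s)\big(\tfrac16s^3t^5+\tfrac1{12}s^2t^6\big)
+(s^3t^2+s^2t^3)\big(\tfrac1{12}t^4-\tfrac16st^3\big)\nonumber\\
&=\tfrac16\,(s^2t^7-2s^4t^5),\nonumber\\
N_2&=(t-s)\big(s^3t^5+\tfrac16s^2t^6\big)
+2(s^3t^2+s^2t^3)\big(\tfrac1{12}t^4-\tfrac16st^3\big)
+2s^3t^3\big(\tfrac16t^3-\tfrac12st^2\big)\nonumber\\
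&=\tfrac13\,(s^2t^7+3s^3t^6-7s^4t^5).
\end{align}
For $q=(y,y,y)$ one finds
\begin{align}
N_3&=3(t-s)s^3t^6+24s^3t^3\big(\tfrac1{12}t^4-\tfrac16st^3\big)
=5s^3t^7-7s^4t^6,\nonumber\\
\partial N_3&=15s^2t^7+7s^3t^6-42s^4t^5 .
\end{align}
The vectors $(1,0,-2)$, $(1,3,-7)$ and $(15,7,-42)$ have determinant $-1$, so the
span contains $s^2t^7$, $s^3t^6$ and $s^4t^5$. Repeated application of $\partial$
gives first all $s^it^5$ with $i\le4$, then $s^it^6$ with $i\le3$, and then
$s^it^7$ with $i\le2$. These include the seven monomials corresponding to
eq.~(\ref{eq:seven}). The seven operators are therefore independent, and the
proof of (iii) is complete.

The cutoff on $\rho$ does not affect the relations. Weight added at $y=\pm1$
shifts all even moments equally, leaves the $\phi_a$ unchanged, and alters the
action only through the $\cO(p^4)$ contact term. All other LECs thus depend on
the moments only through their differences. These differences, the $M_{ab}$ and
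the $T_{abc}$ converge for $\rho=\cO((1-|y|)^{-\gamma})$ with $\gamma<3/2$. This
covers asymptotically AdS backgrounds, where $\gamma=1$, and the Sakai-Sugimoto
model, where $\gamma=4/3$.

\section{Relations between amplitudes}

The relation $C_{22}^W=N_cL_9/(32\pi^2f_\pi^2)$ is the low-energy limit of the
Son-Yamamoto relation~\cite{SY,KPR,CSZ}. The latter expresses the triangle
correlator with one soft vector current through the left-right correlator. It
follows from the constancy of a Wronskian, and has also been studied with the
radial Hamilton-Jacobi equation~\cite{DGM}. We now show that this Wronskian is the
quadratic part of a Noether charge of the nonlinear theory. This gives a relation
for any number of currents.

Let all fields have their momenta in one non-degenerate two-plane. Add a flavor
singlet vector source whose field strength $E_{\mu\nu}$ is constant and lies in
that plane. Then $\tilde E^{\mu\nu}=\frac12\epsilon^{\mu\nu\alpha\beta}E_{\alpha\beta}$
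generates Lorentz transformations of the orthogonal plane, and
$\tilde E^{\mu\nu}\partial_\nu$ annihilates the fields. Let $\cS^{\rm YM}$ be the
effective action at $k=0$, to all orders in momenta. Let $\cS^{E}$ be the part of
the effective action linear in both $k$ and $E$. Then, up to a local $\cO(p^4)$
polynomial in the sources,
\begin{equation}
\cS^{E}=-\frac{N_c}{8\pi^2f_\pi^2}\,\delta_E\cS^{\rm YM},\qquad
\delta_Er^\mu=\tilde E^{\mu\nu}r_\nu,\quad
\delta_E\ell^\mu=-\tilde E^{\mu\nu}\ell_\nu,\quad \delta_EU=0 .
\label{eq:SY}
\end{equation}
Both sides are understood per unit area of the orthogonal plane.

To prove this, note that the singlet source extends to a $y$-independent bulk
field and drops out of the Yang-Mills equations. Hence $\cS^E$ is the part of
$S_{\rm CS}$ linear in $E$, evaluated on the Yang-Mills solution. Up to boundary
terms polynomial in the sources, it is a multiple of $\int E\wedge\omega_3(\cA)$,
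with $\omega_3$ the Chern-Simons three-form. Only the component of $\omega_3$
along $y$ and the orthogonal plane contributes. That component is invariant under
gauge transformations which are constant on the orthogonal plane, so we may set
$\cA_y=0$. Equation~(\ref{eq:action}) and
$\dot\cA\times E=4\tilde E\dot\cA$ then fix
\begin{equation}
\cS^E=2k\int_{-1}^1\dd y\;{\cal Q},\qquad {\cal Q}=(\cA,\tilde E\dot\cA).
\end{equation}
On these configurations $\delta\cA=\tilde E\cA$ is a Lorentz transformation, and
thus a symmetry of $S_{\rm YM}$. Its Noether charge for evolution in $y$ is
$-f_\pi^2{\cal Q}$. So $\cal Q$ is constant, and $\cS^E=4k{\cal Q}$. On the other
hand, $\delta_E$ changes the boundary values by $\pm\tilde E\cA(\pm1)$, whence
\begin{equation}
\delta_E\cS^{\rm YM}=f_\pi^2\,(\dot\cA,\delta_E\cA)\Big|_{-1}^{+1}
=-2f_\pi^2{\cal Q}.
\end{equation}
Eliminating $\cal Q$ gives eq.~(\ref{eq:SY}).

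Expanded in momenta, eq.~(\ref{eq:SY}) ties the odd couplings at $\cO(p^{n+2})$
to the Yang-Mills couplings at $\cO(p^n)$, for every even $n\ge4$. At $n=4$, for
$U=1$ and transverse sources $r,\ell=v\pm w$, the bilinear part of the right-hand
side is $N_cL_9\,(w,\tilde E\,\Box v)/(\pi^2f_\pi^2)$. This agrees with
eq.~(\ref{eq:S6}) and is the relation for $C^W_{22}$.

Equation~(\ref{eq:SY}) still holds when $U$ is put at its stationary point, so it
applies to current correlators with their pion poles included. Take $n$
plane-wave sources whose polarizations are eigenvectors of $\tilde E$, with
eigenvalues $\lambda_j$. Let $\Pi_n$ be their Yang-Mills correlator, and let
$\Pi_n^E$ be the correlator with the soft vector current added and one
Chern-Simons vertex. Up to the anomalous contact terms,
\begin{equation}
\Pi^E_n=-\frac{N_c}{8\pi^2f_\pi^2}
\Big(\sum_{j\ {\rm right}}\lambda_j-\sum_{j\ {\rm left}}\lambda_j\Big)\,\Pi_n .
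\end{equation}
The case $n=2$ is the Son-Yamamoto relation. For $n=3$ the momenta are always
coplanar. Moreover, an odd four-point tree diagram has exactly one Chern-Simons
vertex, and an even three-point diagram has none. The anomalous four-point
function with the soft field in the plane of the hard momenta is therefore fixed
by the ordinary three-point function, at arbitrary virtualities and on every
background. The other components of $E_{\mu\nu}$ are not covered by this argument.
Like the original relation, whose validity in QCD is doubtful~\cite{KPR}, these
are statements about the holographic models.

\end{document}
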